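# A short proof of Menon's bound for the Liouville function in almost all short intervals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\chi$ be a Dirichlet character of modulus at most $(\log X)^B$. We prove that the averages of $\lambda\chi$ over $[x,x+h]$ have mean square $O_B((\log\log h/\log h)^2)$ on $[X,2X]$, for all $10\le h\le X$. This is the main theorem of a recent paper of Menon, with one of its two error terms removed. The proof is short and uses only classical results.

## 1. Introduction

For $10\le h\le X$ put
$$V_f(X,h)=\frac1X\int_X^{2X}\Big|\frac1h\sum_{x\le n\le x+h}f(n)\Big|^2dx .$$
Let $\lambda$ be the Liouville function. Matomäki and Radziwiłł [MR1] proved that $V_\lambda(X,h)\to0$ whenever $h\to\infty$. Their work with Tao [MRT, Appendix A] gives
$$V_\lambda(X,h)\ll\Big(\frac{\log\log h}{\log h}\Big)^2+(\log X)^{-1/50}.$$
Shorter proofs, with weaker savings and for restricted ranges of $h$, are given in [MR2] and [So]. The best previous bound valid for all $h$ is due to Menon [Me, Theorem 1.1]. For a character $\chi$ of modulus $q\le(\log X)^B$, it states that
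$$V_{\lambda\chi}(X,h)\ll_B\Big(\frac{\log\log h}{\log h}\Big)^2+\frac{(\log\log X)^4}{(\log X)^2}.$$
We know of no other proof of this estimate. We give a much shorter one, which also removes the second term.

**Theorem.** *Let $B>0$ and $10\le h\le X$, and let $\chi$ be a Dirichlet character of modulus $q\le(\log X)^B$. Then*
$$V_{\lambda\chi}(X,h)\ll_B\Big(\frac{\log\log h}{\log h}\Big)^2 .$$

As in [Me], the constant is ineffective. We do not treat the other results of [Me], which concern general multiplicative functions and the averaged Chowla conjecture.

### What is new

Following [MR1], we first use small primes to reduce to a sparse set of frequencies, and then treat that set. There are three simplifications.

1. **The sparse set is handled without extracting a prime factor.** The key step in [Me] is to introduce an extra range of primes reaching up to $3X$ and to discard the smooth numbers. Menon then extracts a prime from this range and, if the prime is large, splits it into as many as six factors by Heath-Brown's identity. The resulting case analysis uses bounds for sums over primes and a high-order exponent pair. We replace all of this by one Möbius inversion, applied to $\lambda$ itself.

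2. **There is no set of integers with typical factorization.** In [Me] the integers are required to have a prime factor in every one of many ranges. This restriction is later removed using a Lipschitz estimate and the analogous short interval theorem for the constant function $1$. We use only one range at each frequency, so the Dirichlet polynomial is never restricted. This is also what makes the Möbius inversion available.

3. **Variables are separated exactly.** Our cutoff is a convolution of two intervals. No subdivision into short ranges is needed, and no separation errors arise.

The use of Ramaré's weight, successive prime ranges and increasing thresholds is due to Matomäki and Radziwiłł. So is the amplification argument of Lemma 3 (compare [MR1, Lemma 13]). The inversion in §4 is a simple form of Vaughan's identity. The duality argument there is that of Halász and Montgomery, in the continuous form used in [So]. Teräväinen [Te] had earlier combined the Matomäki–Radziwiłł method with a combinatorial identity, for almost primes. We quote no result from any of these papers.

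## 2. Tools

Write $\mathcal L=\log X$. Since $V_{\lambda\chi}\ll1$, we may assume that $h$, and hence $X$, is large in terms of $B$. Implied constants may depend on $B$. We write $|E|$ for Lebesgue measure and $*$ for Dirichlet convolution. For a finitely supported sequence $a$ and a function $G$ on $\mathbb R$, put
$$\widehat a(t)=\sum_n \frac{a(n)}{n^{1+it}},\qquad \|G\|_E=\Big(\int_E|G(t)|^2dt\Big)^{1/2}.$$

### Classical estimates

**(I) The mean value theorem** [IK, Theorem 9.1]. If $a$ is supported on $(Y,Z]$, then
$$\|\widehat a\|_{[-T,T]}^2\ll (T+Z)Y^{-2}\sum_n|a(n)|^2 .$$

**(II) The upper bound sieve** [MV, §3.2]. If $2\le P\le P'\le\sqrt H$, then any interval of length $H$ contains $O(H\log P/\log P')$ integers with no prime factor in $(P,P']$.

**(III) Van der Corput's bound.** For any character $\chi$ of modulus $q\ge1$, any $N\ge1$ and any real $t$,
$$\sum_{N<n\le e^3N}\frac{\chi(n)}{n^{1+it}}\ll\Big(\frac qN\Big)^{1/2}(1+|t|)^{1/6}+\frac1{1+|t|}.$$

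**(IV) The prime number theorem in Vinogradov–Korobov form.** If $q\le\mathcal L^B$, $|t|\le X$ and $X^{1/12}\le N\le e^2X$, then
$$\sum_{N<n\le eN}\frac{\mu(n)\chi(n)}{n^{1+it}}\ll\mathcal L^{-4}.$$

The appendix recalls how (III) and (IV) follow from the derivative tests and the zero-free region.

### Separation of variables

Define
$$W(n)=\int_0^1\mathbf 1[X/e<ne^{-s}\le e^2X]\,ds .$$
Then $0\le W\le1$, $W=1$ on $[X,3X]$, and $W$ vanishes outside $(X/e,e^3X]$. Put $N_v=Xe^{-v-1}$. The substitution $s=\log d-v$ gives
$$W(dm)=\int_{\mathbb R}\mathbf 1[e^v<d\le e^{v+1}]\;\mathbf 1[N_v<m\le e^3N_v]\,dv .$$
For arbitrary sequences $a$ and $b$, write
$$a_{[v]}(t)=\sum_{e^v<d\le e^{v+1}}\frac{a(d)}{d^{1+it}},\qquad b^{[v]}(t)=\sum_{N_v<m\le e^3N_v}\frac{b(m)}{m^{1+it}} .$$
We obtain the exact identity
$$\widehat{W\cdot(a*b)}(t)=\int_{\mathbb R}a_{[v]}(t)\,b^{[v]}(t)\,dv. \tag{1}$$
The integrand vanishes unless $-1\le v\le\mathcal L+2$.

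### The two halves of the proof

Given $f$, put $F=\widehat{Wf}$.

**Proposition 1.** *Let $f$ be multiplicative with $|f|\le1$. There is a measurable set $E\subset[-X,X]$ with $|E|\ll X^{3/50}$ such that*
$$V_f(X,h)\ll\Big(\frac{\log\log h}{\log h}\Big)^2+\|F\|_E^2 .$$

**Proposition 2.** *Let $f=\lambda\chi$ with $q\le\mathcal L^B$. If $E\subset[-X,X]$ is measurable and $|E|\ll X^{3/50}$, then $\|F\|_E\ll1/\log X$.*

Since $h\le X$, these two propositions imply the Theorem.

## 3. Proof of Proposition 1

### Step 1. Plancherel's theorem

Let $\delta=\sqrt h/X$. For a finitely supported sequence $a$, spread each mass $a(n)$ uniformly over $[(1-\delta)n,n]$:
$$S_a(y)=\sum_n\frac{a(n)}{\delta n}\,\mathbf 1[(1-\delta)n\le y\le n].$$
Then $\int_0^\infty S_a(y)y^{-1-it}dy=\widehat a(t)K(t)$, where
$$K(t)=\frac1\delta\int_{1-\delta}^1z^{-1-it}dz\ll\min\Big(1,\frac1{\delta|t|}\Big).$$
Plancherel's theorem gives
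$$\|\widehat aK\|_{\mathbb R}^2=2\pi\int_0^\infty|S_a(y)|^2\,\frac{dy}y .$$
We use this in both directions.

First, if $a$ is supported on $(N,e^4N]$, then $S_a$ is supported on $[N/2,e^4N]$. Bounding $S_a$ pointwise gives
$$\|\widehat aK\|_{\mathbb R}\ll\sup_{y>0}\frac1H\sum_{y\le n\le y+H}|a(n)|,\qquad H=e^4\delta N. \tag{2}$$

Second, take $a=Wf$. Each mass is moved a distance $O(\sqrt h)$, so for $X\le x\le2X$,
$$\sum_{x\le n\le x+h}f(n)=\int_x^{x+h}S_{Wf}(y)\,dy+O(\sqrt h).$$
By Cauchy–Schwarz,
$$V_f(X,h)\ll \frac1h+\frac1X\int_X^{3X}|S_{Wf}(y)|^2dy\ll\frac1h+\|FK\|_{\mathbb R}^2 .$$
For $T\ge X$, the range $T<|t|\le2T$ contributes $O((\delta T)^{-2}T/X)$ to the last term, by (I). The sum of this over $T=X,2X,4X,\dots$ is $O(1/h)$. Hence
$$V_f(X,h)\ll\frac1h+\|FK\|^2_{[-X,X]}. \tag{3}$$

### Step 2. A factorization of $F$ for each range of primes

Put
$$U_0=\frac{\log h}{100},\quad u_0=4000\log U_0,\quad u_{j+1}=U_j^2,\quad U_{j+1}=U_j^4,\quad \alpha_j=\frac{2-2^{-j}}{100}.$$
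Let $J\ge0$ be the largest index with $U_J\le\mathcal L/100$. Since $h$ is large, for all $j\ge0$ we have
$$12\le u_j\le U_j-1,\qquad(\alpha_{j+1}-\alpha_j)u_j\ge20\log U_j. \tag{4}$$
Indeed, the last inequality is an equality for $j=0$. For $j\ge1$ it reads $\sqrt{U_j}\ge4000\cdot2^j\log U_j$, which holds because $2^j\le\log U_j$.

Let $\mathcal P_j$ be the set of primes in $(e^{u_j+1},e^{U_j}]$, and let $\omega_j(n)$ be the number of them that divide $n$. Define $r_j$ by
$$f=(f\mathbf 1_{\mathcal P_j})*\frac f{1+\omega_j}+r_j .$$
The convolution at $n$ has $\omega_j(n)$ terms, each of modulus at most $1/\omega_j(n)$. So $|r_j|\le2$. If $\omega_j(n)\ge1$ and $p^2\nmid n$ for all $p\in\mathcal P_j$, then each term equals $f(n)/\omega_j(n)$, and $r_j(n)=0$. Therefore (II) gives, for $y>0$ and $H\ge e^{2U_j}$,
$$\frac1H\sum_{y\le n\le y+H}|r_j(n)|\ll\frac{u_j}{U_j}+\sum_{p\in\mathcal P_j}\frac1{p^2}\ll\frac{u_j}{U_j}. \tag{5}$$
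The last step uses $e^{-u_j}\le1/U_j$, which follows from (4).

Put $Q_{j,v}=(f\mathbf 1_{\mathcal P_j})_{[v]}$ and $R_{j,v}=(f/(1+\omega_j))^{[v]}$. By (1), for every $j$,
$$F=\widehat{Wr_j}+\int_{u_j}^{U_j}Q_{j,v}R_{j,v}\,dv. \tag{6}$$
This factorization is useful outside the set
$$E_j=\{t\in[-X,X]:\ |Q_{j,v}(t)|>e^{-\alpha_jv}\text{ for some }v\}.$$

### Step 3. Mean values on $E_j$

**Lemma 3.** *If $U_j\le w\le U_j^5$ and $|b|\le1$, then*
$$\|b^{[w]}\|_{E_j}^2\ll\exp\big(2U_j+(\alpha_j+\alpha_{j+1})w\big).$$

*Proof.* As $v$ increases, each prime of $\mathcal P_j$ enters and leaves $Q_{j,v}$ once. So there are at most $2e^{U_j}$ distinct nonzero polynomials $Q$ among the $Q_{j,v}$. If $P$ is the least prime occurring in $Q=Q_{j,v}$, then $P>e^v$ and all primes of $Q$ lie in $[P,eP]$. Thus $E_j$ is covered by the sets
$$E_Q=\{t\in[-X,X]:|Q(t)|>P^{-\alpha_j}\}.$$

Fix $Q$ and put $k=\lceil w/\log P\rceil$, so that $e^w\le P^k\le e^{w+U_j}$. Write $Q^kb^{[w]}=\widehat c$. The sequence $c$ is supported on $(Y,Z]$, where $Y=P^kN_w\ge X/e$ and $Z=e^{k+3}Y$. Also, $|c(n)|$ is at most the number of $k$-tuples of primes in $[P,eP]$ that all divide $n$. Hence
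$$\sum_n|c(n)|^2\le Z\sum_{p_1,\dots,p_{2k}\in[P,eP]}\frac1{\operatorname{lcm}(p_1,\dots,p_{2k})}\le Z(2k)^{2k}.$$
To see the last inequality, sum over $p_{2k},\dots,p_1$ in turn. There are at most $2k-1$ ways to repeat a prime of smaller index, and these leave the lcm unchanged. The other choices contribute a factor of at most $\sum_{P\le p\le eP}1/p\le1$.

By (I),
$$\|b^{[w]}\|_{E_Q}^2\le P^{2k\alpha_j}\|\widehat c\|_{[-X,X]}^2\ll P^{2k\alpha_j}(Z/Y)^2(2k)^{2k}\ll e^{2\alpha_j(w+U_j)}(6k)^{2k}.$$
Now $k\le2w/u_j$, so $6k\le w\le U_j^5$. Then (4) gives
$$(6k)^{2k}\le\exp\Big(\frac{20w\log U_j}{u_j}\Big)\le e^{(\alpha_{j+1}-\alpha_j)w}.$$
Summing over $Q$ and using $2\alpha_j\le1$ proves the lemma. ∎

### Step 4. Conclusion

The interval $[-X,X]$ is covered by $[-X,X]\setminus E_0$, the sets $E_j\setminus E_{j+1}$ with $0\le j<J$, and $E_J$.

*Outside $E_0$.* Use (6) with $j=0$. By (2) and (5) with $H=e^3\sqrt h$, we have $\|\widehat{Wr_0}K\|_{\mathbb R}\ll u_0/U_0$. For $v\le U_0$ we have $\delta N_v\ge1$, so (2) also gives $\|R_{0,v}K\|_{\mathbb R}\ll1$. By Minkowski's inequality,
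$$\|FK\|_{[-X,X]\setminus E_0}\ll\frac{u_0}{U_0}+\int_{u_0}^\infty e^{-v/100}dv\ll\frac{\log\log h}{\log h}. \tag{7}$$

*On $E_j\setminus E_{j+1}$.* Use (6) with index $j+1$. Since $e^{2U_{j+1}}\le X$, estimates (I) and (5) give
$$\|\widehat{Wr_{j+1}}\|^2_{[-X,X]}\ll u_{j+1}/U_{j+1}=U_j^{-2}.$$
For $U_j^2\le v\le U_j^4$, Lemma 3 gives
$$\|Q_{j+1,v}R_{j+1,v}\|_{E_j\setminus E_{j+1}}^2\le e^{-2\alpha_{j+1}v}\|R_{j+1,v}\|_{E_j}^2\ll e^{2U_j-(\alpha_{j+1}-\alpha_j)v}\le e^{-U_j},$$
because $(\alpha_{j+1}-\alpha_j)U_j\ge3$ by (4). Hence
$$\sum_{0\le j<J}\|F\|^2_{E_j\setminus E_{j+1}}\ll\sum_{j\ge0}\big(U_j^{-2}+U_j^8e^{-U_j}\big)\ll\frac1{(\log h)^2}. \tag{8}$$

*The set $E_J$.* We have $U_J\le\mathcal L<100U_J^4\le U_J^5$. So Lemma 3 applies with $w=\mathcal L$ and $b=\mathbf 1_{\{1\}}$, for which $b^{[w]}$ is identically $1$. It gives
$$|E_J|\ll\exp\Big(\frac{2\mathcal L}{100}+\frac{4\mathcal L}{100}\Big)=X^{3/50}.$$

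Since $K\ll1$, Proposition 1 follows from (3), (7) and (8), with $E=E_J$. ∎

## 4. Proof of Proposition 2

Put $M_v=(\mu\chi)_{[v]}$. Always $M_v\ll1$, and by (IV),
$$M_v(t)\ll\mathcal L^{-4}\qquad(|t|\le X,\ \ \mathcal L/12\le v\le\mathcal L+2). \tag{9}$$

The function $\mathbf 1_\square=1*\lambda$ is the indicator of the squares, so trivially $(\mathbf 1_\square\chi)^{[v]}\ll N_v^{-1/2}$. Applying (1) to $\lambda\chi=(\mu\chi)*(\mathbf 1_\square\chi)$ gives, for $|t|\le X$,
$$F(t)\ll\int_{-1}^{\mathcal L+2}|M_v(t)|\,(e^v/X)^{1/2}dv\ll\mathcal L^{-4}.$$
The frequencies $|t|\le\mathcal L^6$ therefore contribute $O(\mathcal L^{-2})$ to $\|F\|_E^2$. We may assume from now on that $|t|>\mathcal L^6$ on $E$.

Define
$$g(n)=\sum_{\substack{d\mid n\\ d>\sqrt X}}\lambda(d)=\mathbf 1_\square(n)-\sum_{\substack{d\mid n\\ d\le\sqrt X}}\lambda(d). \tag{10}$$
The first expression shows that $g(n)=0$ for $n\le\sqrt X$, and that $|g|$ is at most the divisor function $\tau$. By Möbius inversion, $(\mu*g)(n)=\lambda(n)$ for all $n>\sqrt X$, and in particular on the support of $W$. With $G_v=(g\chi)^{[v]}$, identity (1) becomes
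$$F=\int_{-1}^{\mathcal L/2+2}M_vG_v\,dv .$$
By Minkowski's inequality, it suffices to prove that
$$\|M_vG_v\|_E\ll\mathcal L^{-2}\qquad(-1\le v\le\mathcal L/2+2). \tag{11}$$
Write $N=N_v$. Since $3/50<1/12$, the quantity $|E|X^{-1/12}$ is bounded by a negative power of $X$.

**The case $v<\mathcal L/12$.** By the second expression in (10),
$$G_v(t)=O(N^{-1/2})-\sum_{d\le\sqrt X}\frac{\lambda(d)\chi(d)}{d^{1+it}}\sum_{N/d<m\le e^3N/d}\frac{\chi(m)}{m^{1+it}} .$$
Here $N/d\gg X^{5/12}$. So (III) gives $G_v(t)\ll\mathcal L\,(q^{1/2}X^{-1/24}+|t|^{-1})$ on $E$, and
$$\|G_v\|_E^2\ll\mathcal L^2\big(q|E|X^{-1/12}+\mathcal L^{-6}\big)\ll\mathcal L^{-4}.$$
As $M_v\ll1$, this proves (11).

**The case $v\ge\mathcal L/12$.** By (9), it suffices to show that $I=\|G_v\|_E^2$ is $O(\mathcal L^4)$. Let $n$ run over $(N,e^3N]$, and put $\zeta_N(t)=\sum_n n^{-1-it}$. We have
$$I=\sum_n\frac{g(n)\chi(n)}n\int_E\overline{G_v(t)}\,n^{-it}dt .$$
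Apply Cauchy–Schwarz in $n$, use $\sum_n\tau(n)^2/n\ll\mathcal L^3$, and expand the square. This gives
$$I^2\ll\mathcal L^3\int_E\int_E|G_v(t)G_v(t')\zeta_N(t-t')|\,dt\,dt'\le\mathcal L^3\,I\,\sup_{t\in E}\int_E|\zeta_N(t-t')|\,dt',$$
where the last step uses $2|G_v(t)G_v(t')|\le|G_v(t)|^2+|G_v(t')|^2$. Since $N\gg\sqrt X$, estimate (III) with modulus $1$ shows that the last integral is
$$\ll|E|X^{-1/4+1/6}+\mathcal L\ll\mathcal L .$$
Hence $I\ll\mathcal L^4$. This proves (11), Proposition 2 and the Theorem. ∎

**Remarks.** The proof used only that $\lambda$ is multiplicative, that $|\lambda|\le1$, and that $|1*\lambda|\le\mathbf 1_\square$. So the Theorem also holds with $\mu$ in place of $\lambda$.

Proposition 2 would also follow from the zero-free half-plane announced in [O]. That is a far deeper statement, and we do not use it.

## Appendix. The standard derivations of (III) and (IV)

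**(III).** The bound is trivial if $N\le q$ or $|t|\le1$. Otherwise put $Y=N/q$, and in each residue class write $n=q(k+\beta)$ with $0\le\beta<1$. Consider the sum of $(k+\beta)^{-it}$ with $k+\beta$ in any subinterval of $(Y,e^3Y]$. The first, second and third derivative tests [GK, Chapter 2] bound it, respectively, by

- $O(Y/|t|)$, when $|t|\le Y$;
- $O(|t|^{1/2}+Y|t|^{-1/2})$, when $Y<|t|\le Y^{3/2}$;
- $O(Y^{1/2}|t|^{1/6}+Y|t|^{-1/6})$, when $|t|>Y^{3/2}$.

In every case it is $O(Y/|t|+Y^{1/2}|t|^{1/6})$. Summing over the $q$ classes and applying partial summation gives (III).

**(IV).** Put $\eta=\mathcal L^{-7/10}$ and $\theta=\mathcal L^{-1/20}$. We use the Vinogradov–Korobov zero-free region [Kh], together with the classical region and Siegel's theorem [MV, Chapter 11]. For $q\le\mathcal L^B$ and large $X$, they show that
$$L(s,\chi)\ne0\qquad(\Re s\ge1-2\eta,\ \ |\Im s|\le3X).$$
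Let $\Phi(s)$ be $L(s,\chi)$, multiplied by $1-1/s$ if $\chi$ is principal. Consider discs centred at $1+\eta+i\gamma$, where $|\gamma|\le2X$.

In the disc of radius $3\eta$, the function $\Phi$ is holomorphic, nonzero and $O(qX)$. In the disc of radius $(1-\theta)\eta$, the Euler product gives $\log\Phi\ll\log\mathcal L$. By the Borel–Carathéodory theorem, $\log\Phi\ll\mathcal L$ in the disc of radius $2\eta$. The three circles theorem then gives $\log\Phi\ll\mathcal L^{O(\theta)}\log\mathcal L\ll\log\mathcal L$ in the disc of radius $(1+\theta)\eta$. Thus
$$1/L(s,\chi)\ll\mathcal L^{O(1)}\qquad(|\Re s-1|\le\mathcal L^{-3/4},\ \ |\Im s|\le2X).$$
By Perron's formula, the sum in (IV) equals
$$\frac1{2\pi i}\int_{1/\mathcal L-iX}^{1/\mathcal L+iX}\frac{N^s(e^s-1)}{s\,L(1+it+s,\chi)}\,ds+O\Big(\frac1N+\frac{\mathcal L}X\Big).$$
Moving the contour to $\Re s=-\mathcal L^{-3/4}$ bounds this by $\mathcal L^{O(1)}\exp(-\mathcal L^{1/4}/12)$, which proves (IV).
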